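# Complete Generation of BPS Monopoles and Fluxons in Non-Commutative Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that an ordinary BPS monopole of any rank and charge, possibly with point singularities, generates an exact BPS solution of non-commutative gauge theory at any finite $\theta$. The generating operator is an $x^3$-dependent isometry onto the lowest Landau level. We construct the inverse map and prove completeness: every BPS solution with bounded field strength and finitely many asymptotic string positions is a solution of this type plus decoupled fluxons. In particular, non-commutative $U(N)$ solutions with bounded Higgs field correspond one-to-one to smooth ordinary ones, and have exactly the same energy.

## 1 Introduction

BPS solitons of non-commutative gauge theory describe D-strings which end on D3-branes or pass through them. The basic exact solutions are the $U(1)$ monopole [1], the fluxons [2] and the $U(2)$ monopole of charge one [3]. Bak [4] deformed the Nahm construction and found that the deformation of Nahm's equation can be shifted away. Expansions in $\theta$ were studied in [5]. Lechtenfeld and Popov [6] formulated Riemann–Hilbert problems for multi-monopoles and solved them for charge one. A review is given in [7].

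Harvey, Kraus and Larsen (HKL) [8] generate solutions by conjugating the fields with a non-unitary isometry. Hashimoto [9] and Hamanaka and Terashima [10] adapted this transformation to the BPS equation, where it adds fluxons to a given solution. Ref. [9] asked whether an $x^3$-dependent operator can generate the monopole itself. It also argued that the fluxon has no counterpart in the ordinary description of Seiberg and Witten [11], and it related the method to the expectation that the moduli space is independent of $\theta$. Ordinary descriptions of particular solitons were obtained in [12, 13].

All these works construct solutions. We know of no earlier proof that any of the constructions gives all solutions, and gives each only once.

In this paper we obtain a generating method with both properties. The seed is an ordinary monopole on $\mathbb R^3$, with coordinates $y_i$, placed in a uniform magnetic field. The covariant coordinates of the new solution are
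$$X_i(x^3)=U^\dagger y_iU,\qquad U^\dagger U=1,\qquad UU^\dagger\neq1, \tag{1.1}$$
where $U(x^3)$ maps onto the Dirac zero modes of the seed. We invert this map without expanding in $\theta$. The only solutions which it misses are those obtained by a further HKL transformation.

Our tool is the Nahm transform [14], used here with operators of infinite rank. The idea of inverting it by applying the Green function to the zero modes comes from [14, 15]. The transform of a uniform Abelian field on a torus was computed in [16], and projection onto zero modes has been used to relate commutative and non-commutative branes in [17]. The new results are Theorems 1 and 2 below.

## 2 BPS equations and generation of solutions

Let $[x^1,x^2]=i\theta$ with $\theta>0$. We consider static fields with $\hat A_0=0$ in the gauge $\hat A_3=0$. We write $z=x^3$ and denote $\partial_z$ by a prime. For anti-Hermitian covariant derivatives $D_i$, the BPS equation is
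$$\hat B_i+[D_i,\hat\Phi]=0,\qquad \hat B_i=\tfrac i2\epsilon_{ijk}[D_j,D_k]-\delta_{i3}/\theta. \tag{2.1}$$
Put $X=(i\theta D_2,\,-i\theta D_1,\,z-\theta\hat\Phi)$. The last component contains the shift used in [9]. We rescale lengths so that $\theta=1$. Then (2.1) becomes
$$[X_i,X_j]=i\epsilon_{ijk}X_k',\qquad \hat B=(-X_1',-X_2',X_3'-1). \tag{2.2}$$
The vacuum is $X=(x^1,x^2,z)$. A *fluxon state* at $p\in\mathbb R^3$ is a vector $h$ with $X_i(z)h=p_ih$ for all $z$.

To state boundary conditions, we measure the distance from a point $y$ to the branes by
$$d(y,z)^2=\inf_{\|h\|=1}\sum_i\|(X_i(z)-y_i)h\|^2 .$$
Fix a finite set $\Sigma\subset\mathbb R^3$ and put $\Omega=\mathbb R^3\setminus\Sigma$. A solution on a separable Hilbert space $\mathcal H$ is *admissible* if the following hold.

- **(A1)** The $X_i(z)$ are symmetric on a common dense domain $\mathcal S$, and $\sigma\cdot X(0)$ is self-adjoint on $\mathcal S\otimes\mathbb C^2$. The $X_i'$ are strongly continuous and uniformly bounded. Eq. (2.2) holds between states of $\mathcal S$.
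- **(A2)** $d(y,z)\to\infty$ as $\min(|y|,|y_3-z|)\to\infty$.
- **(A3)** $\liminf_{|z|\to\infty}d(y,z)>0$ for each $y\in\Omega$.

Thus the field strength is bounded, the D3-branes lie near $y_3=z$, and strings reach infinity only at the positions $\Sigma$. If $\hat\Phi$ is uniformly bounded, (A2) and (A3) hold automatically with $\Sigma$ empty.

Following [3], we define the rank of the gauge group as an index. A solution is in the *$U(N)$ sector* if, at $z=0$, the field $\hat\Phi$ is bounded, $\sigma\cdot X$ has compact resolvent, and $X_1+iX_2$ has index $N$. This covers all fields on $N$ copies of Fock space with $\hat A_i(0)$ and $\hat\Phi(0)$ bounded.

An *ordinary solution* is a Hermitian bundle $E$ on $\Omega$ with smooth fields satisfying $B_i+[\nabla_i,\Phi]=0$, such that $\Phi$ is bounded outside a ball. No condition is imposed near $\Sigma$. The rank may be zero or infinite, and smoothness refers to the operator norm.

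We shall construct a map $\mathsf T$ from ordinary to admissible solutions, and a map $\mathsf R$ in the reverse direction. Solutions are counted up to gauge equivalence.

**Theorem 1.** *The map $\mathsf T$ is a bijection from ordinary solutions onto admissible solutions without fluxon states, and its inverse is $\mathsf R$. Every admissible solution has the form*
$$X_i=K^\dagger X_i^\circ K+\sum_{p\in\Sigma}p_i\Pi_p,\qquad KK^\dagger=1,\qquad K^\dagger K+\sum_p\Pi_p=1. \tag{2.3}$$
*Here $X^\circ=\mathsf{TR}X$, the operator $K$ is independent of $z$, and $\Pi_p$ projects onto the fluxon states at $p$.*

**Theorem 2.** *For finite $N$, the map $\mathsf T$ is a bijection from smooth $U(N)$ solutions on $\mathbb R^3$ with bounded $\Phi$ onto the solutions in the $U(N)$ sector which satisfy (A1) and have uniformly bounded $\hat\Phi$. It preserves the supremum and infimum of the spectrum of the Higgs field. With $\theta$ restored,*
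$$2\pi\theta\int dz\,\mathrm{Tr}\,\hat B_i\hat B_i=\int d^3y\,\mathrm{tr}\,B_iB_i, \tag{2.4}$$
*whether these are finite or infinite.*

Let us construct $\mathsf T$. We add the uniform field $-\delta_{i3}$, which is the $b$-field of the ordinary description, to $B_i$. From now on $\nabla$ denotes the total connection. With $\varphi=\Phi+y_3$ we have
$$\tfrac i2\epsilon_{ijk}[\nabla_j,\nabla_k]+[\nabla_i,\varphi]=0. \tag{2.5}$$
Put $m=z-\varphi$. Let $\mathcal D^\dagger=m-\sigma\cdot\nabla$ be the closure of the operator on compactly supported spinors in $\Omega$. Its adjoint $\mathcal D=m+\sigma\cdot\nabla$ acts on $L^2$ spinors with no boundary condition. By (2.5),
$$\mathcal D\mathcal D^\dagger=-\nabla^2+m^2\equiv G^{-1},\qquad \mathcal D^\dagger\mathcal D=-\nabla^2+m^2+2\sigma_i[\nabla_i,\varphi]. \tag{2.6}$$
In particular $G$ commutes with the Pauli matrices.

For a fixed $R$, we have $m^2\ge1$ outside the two slabs $|y_3|\le R$ and $|y_3-z|\le R$. Kato's inequality $|\nabla f|\ge|\partial|f||$ and the Poincaré inequality along $y_3$ therefore bound $G$ uniformly in $z$. As $|z|\to\infty$,
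$$\|1_YG^{1/2}\|=O(1/|z|)\ \text{ for compact }Y\subset\Omega,\qquad \|1_YG^{1/2}\|\to0\ \text{ for any ball }Y. \tag{2.7}$$
The first estimate follows from $\|mG^{1/2}\|\le1$. For the second, Hardy's inequality bounds the contribution of an $\epsilon$-neighborhood of $\Sigma$ by $O(\epsilon)$.

The projector onto the zero modes is $P=1-\mathcal D^\dagger G\mathcal D$. Take $\mathcal H=\ker\mathcal D|_{z=0}$. Let $U(z)$ be the restriction to $\mathcal H$ of the parallel transport $W$, defined by $W'=[P',P]W$ and $W(0)=1$. We define $\mathsf TE$ by (1.1), with $\mathcal S=\mathcal H\cap\mathrm{dom}|y|$.

Write $\psi(y,z)h=(Uh)(y)$ and $\chi(y,z)h=(GUh)(y)$. By elliptic regularity these are bounded maps $\mathcal H\to E_y\otimes\mathbb C^2$. From $\mathcal DU=0$, $\mathcal D'=1$ and $[\mathcal D,y_i]=\sigma_i$ we obtain
$$\psi'=-\mathcal D^\dagger\chi,\qquad y_i\psi-\psi X_i=\mathcal D^\dagger\sigma_i\chi. \tag{2.8}$$
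It follows that
$$X_k'=-2U^\dagger\sigma_kGU,\qquad X_iX_j=U^\dagger(y_iy_j-\sigma_i\sigma_jG)U. \tag{2.9}$$
Hence $X$ solves (2.2) and has bounded field strength. For the trivial seed, the zero modes are lowest Landau states times $e^{-(y_3-z)^2/2}$, and $X$ is the vacuum.

It remains to check admissibility. The operator $e^{-ik\cdot y}\mathcal D^\dagger e^{ik\cdot y}$ is affine in $(k,z)$ and bounded below. Hence the conjugates of $G$, $P$ and $W$ are norm-smooth in $(k,z)$, and all their multiple commutators with the $y_i$ are bounded. In particular, $y_i$ differs from its block-diagonal part with respect to $P$ by a bounded operator. This gives the self-adjointness in (A1).

Next let $\eta=Uh$ with $\|h\|=1$. Let $\rho$ be a bounded Lipschitz function vanishing near $\Sigma$, and suppose that $m\ge\lambda>0$ or $m\le-\lambda$ on its support. The real part of $\langle\rho\eta,\mathcal D\rho\eta\rangle$ gives
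$$\lambda\|\rho\eta\|\le\big\||\partial\rho|\,\eta\big\|. \tag{2.10}$$
So, for a fixed large $R$, at least half of the weight of $\eta$ lies in $\{|y|\le R\}\cup\{|y_3-z|\le R\}$. By (2.9),
$$\sum_i\|(X_i-y_i^0)h\|^2=\big\||y-y^0|\,\eta\big\|^2-3\langle\eta,G\eta\rangle, \tag{2.11}$$
and (A2) follows.

Iterating (2.10) with nested cutoffs and using interior elliptic estimates, we find that $\|\psi(y,z)\|$ decreases faster than any power of $z$, locally uniformly in $\Omega$. Thus, for $y^0\in\Omega$, the weight of $\eta$ in a small ball of radius $\delta$ about $y^0$ tends to zero. Let $Y$ be the ball about $y^0$ with squared radius $\delta^2+6\sup_z\|G\|$. By (2.7),
$$\langle\eta,G\eta\rangle\le2\|G\|\,\|(1-1_Y)\eta\|^2+o(1),$$
uniformly in $h$. Then (2.11) is at least $\delta^2-o(1)$, which proves (A3).

## 3 Ordinary counterparts of monopoles and fluxons

Given an admissible solution, consider on $L^2(\mathbb R,\mathcal H\otimes\mathbb C^2)$ the operator and quadratic form
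$$\mathcal N_y=\partial_z+\sigma\cdot(X-y),\qquad q_y(f)=\|f'\|^2+\sum_i\|(X_i-y_i)f\|^2 .$$
Eq. (2.2) gives
$$\|\mathcal N^\dagger f\|^2=q_y(f),\qquad \|\mathcal Nf\|^2=q_y(f)-2\langle f,\sigma\cdot X'f\rangle. \tag{3.1}$$
If $f\in L^2$, and $\mathcal Nf$ or $\mathcal N^\dagger f$ is in $L^2$ in the weak sense, then $q_y(f)$ is finite. Indeed, on a bounded interval $\mathcal N$ is a bounded perturbation of the normal operator $\partial_z+\sigma\cdot X(0)$, and (3.1) allows us to remove a cutoff in $z$.

We have $q_y(f)\ge\int\big((\partial_z|f|)^2+d^2|f|^2\big)dz$. By (A3), $F_y=(\mathcal N\mathcal N^\dagger)^{-1}$ exists for $y\in\Omega$. By (A2), it is uniformly bounded for large $|y|$. It commutes with the Pauli matrices. The projector $Q_y=1-\mathcal N^\dagger F\mathcal N$ onto $\ker\mathcal N_y$ is smooth in $y$.

Choose $R$ so that $d^2\ge1+2\sup\|\sigma\cdot X'\|$ when $|y|\geq R$ and $|y_3-z|\ge R$. For $|y|\ge R$ and $f\in\ker\mathcal N_y$, eq. (3.1) gives
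$$\|\rho f\|\le\|\rho'f\| \tag{3.2}$$
for bounded Lipschitz $\rho(z)$ supported in $|z-y_3|\ge R$. Truncations of $\rho=(|z-y_3|-R)_+$ show that $(z-y_3)Q_y$ is uniformly bounded for these $y$. Conjugation by $e^{ikz}$ shows, as in sec. 2, that parallel transport in $y$ has a bounded commutator with $z$. Since $\Omega$ is connected, $zQ_y$ is bounded and smooth throughout $\Omega$.

We now define $\mathsf RX$. Let $E_y=\ker\mathcal N_y$, let $V$ be its inclusion into $L^2$, and put
$$\nabla_i=V^\dagger\circ\partial_i\circ V,\qquad\varphi=V^\dagger zV .$$
Write $v(y,z)e=(Ve)(z)$ and $w(y,z)e=(FVe)(z)$ for $e\in E_y$. From $\mathcal NV=0$ we obtain
$$zv-v\varphi=\mathcal N^\dagger w,\qquad\nabla_iv=\mathcal N^\dagger\sigma_iw, \tag{3.3}$$
where $\nabla_i$ acts on $v$ as on a map defined on $E$. Therefore
$$[\nabla_i,\varphi]=2V^\dagger\sigma_iFV,\qquad[\nabla_i,\nabla_j]=V^\dagger[\sigma_i,\sigma_j]FV. \tag{3.4}$$
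This is (2.5), and $\Phi=\varphi-y_3$ is bounded at infinity.

Let us check that $E$ has rank $N$ when $X$ is in the $U(N)$ sector. Since $\mathcal N_y$ is onto, the rank is its index. We use the theorem of [18]: for a differentiable path $A(z)$ of self-adjoint operators with a common compactly embedded domain and invertible limits, the index of $\partial_z+A(z)$ is the net number of eigenvalues crossing zero upward.

Take $y=(R,0,0)$. Both $\mathcal N$ and $\mathcal N^\dagger$ are bounded below on functions supported in $|z|\ge R$. By excision we may freeze $X(z)$ there and apply the theorem. The operator $\sigma\cdot(X(z)-y)+t\sigma_3$ is invertible for $|z+t|\ge R$. So we can instead count crossings at $z=0$, as $t$ runs over $\mathbb R$. The bounded terms $X_3(0)$ and $y$ do not affect this count. For $\sigma_1X_1+\sigma_2X_2+t\sigma_3$, the only eigenvalues that cross are $\pm t$, on $\ker(X_1\pm iX_2)$. The count is therefore $N$.

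We give two examples. On fluxon states, $\mathcal N_y=\partial_z+\sigma\cdot(p-y)$ has no normalizable zero mode. Fluxons are thus invisible to $\mathsf R$. The solution of [9] which consists of smeared D-strings alone has $E=0$.

The $U(1)$ monopole of [1] reads, in our conventions,
$$\hat\Phi|n\rangle=(\mu_n-\mu_{n-1})|n\rangle,\qquad (X_1+iX_2)|n\rangle=\alpha_n|n-1\rangle,\qquad \alpha_n^2=2(n-\mu_{n-1}'),$$
where $\mu_{-1}=0$, $\mu_n=\zeta_{n+1}/\zeta_n$ and $\zeta_n=\int_0^\infty s^ne^{-(s-z)^2}ds$. We have $\mu_n'=2\mu_n(\mu_{n+1}-\mu_n)>0$, and $\mu_n=z+n/(2\mu_{n-1})$ for $n\ge1$. Differentiating this recursion gives $\mu_n'\le1$ and $0<\hat\Phi_n\le(2n)^{-1/2}$ for $n\ge1$.

For the lowest state, $\mu_0'\le1$ and $\mu_0-\max(z,0)\to0$ as $|z|\to\infty$. Also $\alpha_1^2=2\zeta_1e^{-z^2}/\zeta_0^2$ vanishes rapidly as $z\to+\infty$. Since $\alpha_n'=(\hat\Phi_n-\hat\Phi_{n-1})\alpha_n$, the field strength is bounded. The state $|0\rangle$ decouples at the origin as $z\to+\infty$, so the solution is admissible with $\Sigma=\{0\}$ and $N=1$.

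On the negative $y_3$-axis the zero mode is $\zeta_0^{1/2}e^{y_3z}|0\rangle$ with spin up. Its squared norm is $\sqrt\pi\,e^{y_3^2}/(2|y_3|)$. Half of the logarithmic derivative of this gives $\varphi=y_3+1/(2|y_3|)$. An axially symmetric harmonic function is fixed by its values on an interval of the axis. Hence
$$\Phi=\frac1{2|y|}\qquad\text{on all of }\mathbb R^3\setminus\{0\}. \tag{3.5}$$
By Theorem 1, the monopole of [1] is generated from the Dirac monopole by (1.1).

## 4 Reciprocity and splitting of the fluxons

For $\psi=(\psi_1,\psi_2)$ put $\tilde\psi=(\psi_2^\dagger,-\psi_1^\dagger)$, so that $\widetilde{\sigma_i\psi}=-\sigma_i\tilde\psi$. We shall show that the two constructions are related by
$$v=\sqrt{8\pi}\,\tilde\chi,\qquad w=\sqrt{\pi/2}\,\tilde\psi. \tag{4.1}$$
On maps $f(y,z):E_y\to\mathcal H\otimes\mathbb C^2$ define
$$a_0f=zf-f\varphi,\qquad a_if=\nabla_if,\qquad b_0f=f',\qquad b_if=(X_i-y_i)f .$$
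Let $s_\mu=(1,\sigma_i)$ and $\bar s_\mu=(-1,\sigma_i)$. Under (4.1), eqs. (2.8) and (3.3) become, respectively,
$$4\,b_\nu w=s_\mu\bar s_\nu\,a_\mu v,\qquad a_\mu v=\bar s_\nu s_\mu\,b_\nu w. \tag{4.2}$$
Every $2\times2$ matrix $M$ obeys $s_\mu Ms_\mu=2\,\mathrm{tr}M$. Hence the $8\times8$ matrix in the second equation is twice a unitary matrix. The matrix in the first equation is its adjoint. So (2.8) and (3.3) are equivalent.

We also need the derivatives
$$G'=-2GmG,\quad[y_i,G]=-2G\nabla_iG,\quad\partial_iF=2Fb_iF,\quad[z,F]=-2Fb_0F. \tag{4.3}$$
Let $\mathrm{sp}$ be the trace over spin. Then $\mathrm{sp}\,P=2-2(mGm-\nabla_iG\nabla_i)$ and $\mathrm{sp}\,Q=2-2(b_iFb_i-b_0Fb_0)$. Applying (4.3) twice gives
$$4\,\mathrm{sp}(GPG)=[y_i,[y_i,G]]-G'',\qquad4\,\mathrm{sp}(FQF)=[z,[z,F]]-\Delta_yF. \tag{4.4}$$

**Lemma 1.** *Let $X=\mathsf TE$, and define $v,w$ by (4.1). Then $v$ maps $E_y$ isometrically into $\ker\mathcal N_y$ and intertwines the connections and Higgs fields. Moreover $w=Fv$.*

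*Proof.* For a unit vector $e\in E_y$, put $g=G\delta_ye$, which is in $L^2$. We evaluate the first identity (4.4) on a smoothed $\delta_ye$ and remove the smoothing. The double commutator drops out, since Kato's inequality gives $\|G(y,y')\|\le1/(4\pi|y-y'|)$. We obtain
$$\int_{z_1}^{z_2}\|\tilde\chi e\|^2dz=\tfrac12\Big[\langle g,mg\rangle\Big]_{z_1}^{z_2}. \tag{4.5}$$

Let $r$ be the distance from $y$, and let $\rho(r)$ be a fixed cutoff equal to 1 near $y$. In the radial gauge put $g_0=\rho\,e^{-|z|r}e/(4\pi r)$. Then $\|g_0\|^2\sim1/(8\pi|z|)$, and
$$(-\nabla^2+m^2)g_0=\delta_ye+j,$$
where $j$ has fixed compact support and $\|j\|=O(|z|^{1/2})$. Thus $g=g_0-Gj$. By (2.7), both $Gj$ and $mGj$ have norm $O(|z|^{-1/2})$. It follows that $\langle g,mg\rangle\to\pm1/(8\pi)$ as $z\to\pm\infty$. By (4.5), $v$ is an isometry.

Next, (2.8) and (4.3) give
$$\chi'+\sigma_i(y_i\chi-\chi X_i)=G\big(\sigma_i\mathcal D^\dagger\sigma_i-\mathcal D^\dagger-2\mathcal D\big)\chi=0 .$$
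The conjugate equation is $\mathcal Nv=0$.

By (4.2), eqs. (3.3) hold. The function $w$ is square integrable in $z$, because $\psi$ decreases rapidly. Applying $\mathcal N$ to the first equation (3.3) gives $\mathcal N\mathcal N^\dagger w=v$, so $w=Fv$. Finally, (3.3) implies $Qa_\mu v=0$, which is the intertwining property. ∎

**Lemma 2.** *Let $E=\mathsf RX$, and define $\psi,\chi$ by (4.1). For each $z$ there are operators $\Pi_p\ge0$ such that*
$$\langle h,F_y(z,z)h\rangle=\int\frac{|\psi(y',z)h|^2}{2|y-y'|}\,d^3y'+\sum_{p\in\Sigma}\frac{\langle h,\Pi_ph\rangle}{2|y-p|}, \tag{4.6}$$
$$\|h\|^2=\|\psi h\|_{L^2}^2+\sum_p\langle h,\Pi_ph\rangle. \tag{4.7}$$
*Moreover $\psi=UK$ and $\chi=GUK$, where $U$ and $G$ are built from $E$. The contraction $K$ is independent of $z$ and obeys $KX_i=X_i^\circ K$.*

*Proof.* Functions with finite $q_y$ are continuous in $z$, so the kernel of $F$ has a diagonal value. Take $h\in\mathcal S$, put $g=F\delta_zh$, and let $\omega(y)=q_y(g)$ be the left side of (4.6). The diagonal of the second identity (4.4) is
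$$-\Delta\omega=2\pi|\psi h|^2\qquad\text{in }\Omega. \tag{4.8}$$

We need the behavior of $\omega$ as $r=|y|\to\infty$. Put $e_r(z')=e^{-r|z'-z|}$ and $g_0=e_rh/(2r)$. Testing the equation for $g$ against $g_0$ gives
$$\frac{\|h\|^2}{2r}=\omega+\langle X_ig_0,b_ig\rangle-\langle y_iX_ig_0,g\rangle .$$
Both $\|g\|$ and $\|b_ig\|$ are at most $C\omega^{1/2}$, so the second term is $O(r^{-3/2})\,\omega^{1/2}$.

The third term is bounded by $\sum_i|\langle e_rX_ih,g\rangle|$. Replace $X_i(z')h$ by a fixed $h_i\in\mathcal S$ within $\epsilon$ of $X_i(z)h$. The error is $O(\epsilon r^{-1/2}+r^{-3/2})\,\omega^{1/2}$. The identity $1=y_j(X_j-b_j)/r^2$ then shows that $\langle e_rh_i,g\rangle=O(r^{-3/2})\,\omega^{1/2}$. Since $\epsilon$ is arbitrary, $2r\omega\to\|h\|^2$.

A non-negative superharmonic function extends across a finite set. By the Riesz decomposition theorem, if it vanishes at infinity it is the Newtonian potential of a positive measure. This gives (4.6), and the total mass gives (4.7). The point masses are quadratic in $h$, and both formulas extend to all of $\mathcal H$ by continuity.

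From (3.3) and (4.3),
$$(a_0-\sigma_ia_i)w=F\big(\mathcal N^\dagger-\sigma_i\mathcal N^\dagger\sigma_i-2\mathcal N\big)w=0 .$$
The conjugate equation is $\mathcal D\psi=0$. By (4.2), eqs. (2.8) hold. Differentiating $\mathcal D\psi=0$ in $z$ gives $(-\nabla^2+m^2)\chi=\psi$ in $\Omega$.

To conclude that $\chi=G\psi$, we must show that $\chi h$ lies in the domain of $\mathcal D^\dagger$. By (3.1), the $L^2$ norm of $v'$ is bounded independently of $y$. Hence $\chi h$ is bounded on $\Omega$. For compactly supported $\rho$,
$$\|\mathcal D^\dagger\rho\chi h\|^2=\mathrm{Re}\langle\rho^2\chi h,\psi h\rangle+\big\||\partial\rho|\,\chi h\big\|^2 .$$
Points have zero capacity in $\mathbb R^3$, so we may pass to $\rho=e^{-\epsilon|y|}$. The last term is then $\epsilon^2\|\rho\chi h\|^2$. It can be absorbed on the left because $G$ is bounded. The resulting estimate is uniform as $\epsilon\to0$, which proves the claim.

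The first equation (2.8) now reads $\psi'=-\mathcal D^\dagger G\psi$. This is the linear equation with bounded coefficient which $U$ obeys, so $\psi=UK$ with constant $K$. By (4.7), $K$ is a contraction. Applying $U^\dagger$ to the second equation (2.8) gives $X_i^\circ K=KX_i$. ∎

*Proof of Theorem 1.* Start from $E$ and put $X=\mathsf TE$. Lemma 1 gives $\mathsf RX=E\oplus E^\perp$. It also shows that the $E$-component of the $\psi$ of Lemma 2 is the original isometry $U$. This component already saturates (4.7). Therefore all $\Pi_p$ vanish, and so does the $E^\perp$-component. The latter means that $F_yE_y^\perp=0$, so $E^\perp=0$ and $\mathsf{RT}E=E$.

A fluxon state at $p$ has $p\in\Sigma$ by (A3), and it gives $\omega=\|h\|^2/(2|y-p|)$. Hence it satisfies $\Pi_ph=h$ and $Kh=0$. In particular $\mathsf TE$ has no fluxon states.

Now start from an admissible $X$. Let $v^\circ$ be the isometry of Lemma 1 for $E=\mathsf RX$. Lemma 2 gives $v=K^\dagger v^\circ$. Since $v$ is also an isometry and $K$ is a contraction, $(1-KK^\dagger)v^\circ=0$. Equivalently $GU(1-KK^\dagger)=0$, and so $KK^\dagger=1$. As $K$ intertwines the self-adjoint operators $\sigma\cdot X$ and $\sigma\cdot X^\circ$, the solution is the direct sum of $K^\dagger X^\circ K$ and its restriction to $\ker K$.

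Let $h\in\ker K$. Polarizing (4.6) and (4.7) gives
$$F_y(z,z)h=\sum_p\frac{\Pi_ph}{2|y-p|},\qquad h=\sum_p\Pi_ph .$$
Put $f=2|y-p|\,F_y\delta_zh$ and let $y\to p$. Then $f(z)\to\Pi_ph$, while $q_y(f)=4|y-p|^2\omega\to0$. So $f$ converges locally uniformly to the constant $\Pi_ph$, and $(X_i-p_i)f\to0$ locally in $L^2$. Hence $\Pi_ph$ is a fluxon state at $p$. Thus $\ker K$ is exactly the span of the fluxon states, which proves (2.3). ∎

## 5 Smooth monopoles and their energy

We now prove Theorem 2. Let $\Sigma$ be empty and $N$ finite. The real parts of $\langle\eta,\mathcal D\eta\rangle=0$ and $\langle\sigma_3f,\mathcal Nf\rangle=0$, for zero modes $\eta$ and $f$, give
$$\hat\Phi=U^\dagger\Phi U,\qquad\Phi=V^\dagger\hat\Phi V. \tag{5.1}$$
So the two Higgs fields have the same upper and lower bounds. For $X=\mathsf TE$, elliptic regularity and Rellich's lemma show that $\mathcal S$ embeds compactly in $\mathcal H$. The ranks agree by sec. 3, and the bijection follows from Theorem 1. Only (2.4) remains.

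Let $\hat{\mathcal E}$ and $\mathcal E$ be the left and right sides of (2.4). We compare both with
$$I=\int d^3y\,dz\,|2w-\sigma_3v|^2,$$
where $|\cdot|$ is the Hilbert–Schmidt norm. Integrating over either variable first, and using (4.1), we get $I=\int\varepsilon\,d^3y=2\pi\int\mathrm{Tr}\,\hat\varepsilon\,dz$, with
$$\varepsilon=\mathrm{tr}\,V^\dagger(2F-\sigma_3)^2V,\qquad\hat\varepsilon=U^\dagger(2G+\sigma_3)^2U .$$

The operators $F$, $G$ and $B$ are now uniformly bounded. The second equations in (3.1) and (2.6) give
$$(1-2\sigma_3F)V=2F(\sigma\cdot X'-\sigma_3)V,\qquad(1+2\sigma_3G)U=2G\,\sigma\cdot B\,U .$$
With spin indices summed, $\int vv^\dagger d^3y=8\pi U^\dagger G^2U$ and $\int\psi\psi^\dagger dz=(2/\pi)V^\dagger F^2V$ are uniformly bounded. Hence $I\le C\hat{\mathcal E}$ and $I\le C\mathcal E$. If $I$ is infinite, so are both energies. We may therefore assume that $I$ is finite.

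Put $\Box=\partial_z^2-[X_i,[X_i,\,\cdot\,]]$. The equations $(a_0^2-a_i^2)v=4w$ and $(b_i^2-b_0^2)w=v$ imply
$$\Delta(vv^\dagger)=2(a_\mu v)(a_\mu v)^\dagger-4(vw^\dagger+wv^\dagger),$$
$$\Box(ww^\dagger)=2(b_\mu w)(b_\mu w)^\dagger-(vw^\dagger+wv^\dagger).$$
The matrix in (4.2) is twice a unitary, so
$$\Delta(vv^\dagger)=4\,\Box(ww^\dagger). \tag{5.2}$$

We shall integrate (5.2) by parts. This is allowed in $z$ because $v$ and $w$ have finite rank and, by iteration of (3.2), decrease faster than any power. In $y$ we work between states with $|y|^nUh\in L^2$ for all $n$. The bounded commutators of sec. 2 show that these states are dense and that $G$ preserves this decay.

Write $\langle F\rangle=V^\dagger FV$ and $\langle G\rangle=U^\dagger GU$. Eqs. (3.3) and (2.9) give $V^\dagger z^2V=\varphi^2+\langle F\rangle$ and $U^\dagger y_3^2U=X_3^2+\langle G\rangle$. The BPS equations give $\frac12\Delta\,\mathrm{tr}\,\varphi^2=\mathrm{tr}[\nabla_i,\varphi]^2$ and $\frac12\Box X_3^2=X_i'X_i'$. Integrate the trace of (5.2) against $z^2dz$, and (5.2) itself against $y_3^2d^3y$. The results are
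$$4\,\mathrm{tr}V^\dagger F^2V=\mathrm{tr}[\nabla_i,\varphi]^2+\tfrac12\Delta\,\mathrm{tr}\langle F\rangle,\qquad4U^\dagger G^2U=X_i'X_i'+\tfrac12\Box\langle G\rangle .$$
Using (3.4) and (2.9) for the cross terms in $\varepsilon$ and $\hat\varepsilon$, we find
$$\varepsilon=\mathrm{tr}B_iB_i+\tfrac12\Delta\,\mathrm{tr}\langle F\rangle,\qquad\hat\varepsilon=\hat B_i\hat B_i+\tfrac12\Box\langle G\rangle. \tag{5.3}$$

It remains to show that the last terms integrate to zero. Positivity of $F$ and $G$ gives $(2F-1)^2\le(2F-\sigma_3)^2$ and $(2G-1)^2\le(2G+\sigma_3)^2$. Hence
$$\mathrm{tr}(2\langle F\rangle-1)^2\le\varepsilon,\qquad(2\langle G\rangle-1)^2\le\hat\varepsilon. \tag{5.4}$$
Let $\rho=\rho_0(|y|/R)$ be a smooth cutoff which increases to 1 as $R\to\infty$. Then $\|\Delta\rho\|_{L^2}=O(R^{-1/2})$. By (5.4) and the Schwarz inequality, $\int\rho\,\Delta\,\mathrm{tr}\langle F\rangle\to0$. Therefore $I=\mathcal E$.

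On the non-commutative side use the cutoff $\hat\rho=U^\dagger\rho U$, which also increases to 1. By (5.2), $2\pi\Box\hat\rho=\int(\Delta\rho)\,vv^\dagger d^3y$. Thus
$$2\pi\Big|\int dz\,\mathrm{Tr}\,\hat\rho\,\Box\langle G\rangle\Big|\le\|(\Delta\rho)v\|\;\big\|(\langle G\rangle-\tfrac12)v\big\|\le C(NI/R)^{1/2},$$
where the norms are taken over $y$ and $z$. Therefore $I=\hat{\mathcal E}$, and Theorem 2 is proved. ∎

## 6 Consequences and discussion

Eq. (2.3) is an HKL transformation with the isometry $K^\dagger$, supplemented by the positions of the fluxons. The method of [9, 10] therefore accounts for exactly the part of a BPS solution which $\mathsf R$ does not see. The $x^3$-dependent operator in (1.1) generates all the rest.

Theorem 2 transfers classification results to finite $\theta$. For $U(1)$, a bounded $\Phi$ is harmonic and hence constant. So the only solutions in Theorem 2 are vacua.

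For $U(2)$ the trace of $\Phi$ is constant in the same way. An ordinary finite-energy $SU(2)$ solution has an integer charge $k$ and $\mathcal E=2\pi\mu k$, where $\mu$ is the asymptotic difference of the Higgs eigenvalues [19]. For $k\ge1$, the framed moduli space is the space of based rational maps of degree $k$ [20]. Hence, for every $\theta$, the finite-energy $U(2)$ solutions of Theorem 2 have these same quantized energies. For fixed Higgs vacuum and charge they form a family of exactly $4k-1$ dimensions. The solution of charge one is unique up to translations.

We do not claim that $\mathsf R$ is the Seiberg–Witten map. That map is defined off shell, and in the Abelian case it leads to a non-linear BPS equation, which a target space rotation turns into (2.5) [12]. On BPS solutions, $\mathsf R$ reaches (2.5) directly. It avoids the non-Abelian ordering problem of the rotation noted in [9].

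Two questions remain. Closed formulas at higher charge still require solving the linear equation $\mathcal D\psi=0$. Also, we have compared the moduli spaces as sets, and have not compared their metrics.

## References

[1] D. J. Gross and N. A. Nekrasov, hep-th/0005204.

[2] D. J. Gross and N. A. Nekrasov, hep-th/0007204; A. P. Polychronakos, hep-th/0007043.

[3] D. J. Gross and N. A. Nekrasov, hep-th/0010090.

[4] D. Bak, hep-th/9910135.

[5] K. Hashimoto, H. Hata and S. Moriyama, hep-th/9910196; S. Goto and H. Hata, hep-th/0005101.

[6] O. Lechtenfeld and A. D. Popov, hep-th/0306263.

[7] M. Hamanaka, hep-th/0303256.

[8] J. A. Harvey, P. Kraus and F. Larsen, hep-th/0010060.

[9] K. Hashimoto, hep-th/0010251.

[10] M. Hamanaka and S. Terashima, hep-th/0010221.

[11] N. Seiberg and E. Witten, hep-th/9908142.

[12] K. Hashimoto and T. Hirayama, hep-th/0002090; S. Moriyama, hep-th/0003231.

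[13] K. Hashimoto and H. Ooguri, hep-th/0105311.

[14] W. Nahm, Phys. Lett. B90 (1980) 413; E. Corrigan and P. Goddard, Ann. Phys. 154 (1984) 253.

[15] H. Schenk, Commun. Math. Phys. 116 (1988) 177; P. J. Braam and P. van Baal, Commun. Math. Phys. 122 (1989) 267.

[16] R. S. Ward, hep-th/0505254.

[17] S. Terashima, hep-th/0505184; T. Asakawa, G. Ishiki, T. Matsumoto, S. Matsuura and H. Muraki, arXiv:1804.00161; H. Adachi, G. Ishiki and S. Kanno, arXiv:2311.14984.

[18] J. Robbin and D. Salamon, Bull. London Math. Soc. 27 (1995) 1.

[19] A. Jaffe and C. Taubes, *Vortices and Monopoles*, Birkhäuser (1980).

[20] S. K. Donaldson, Commun. Math. Phys. 96 (1984) 387.
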